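\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lct}{lct}

\title[F-splitting in Picard number one]
{Frobenius splitting of klt del Pezzo surfaces of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klt del Pezzo surfaces of Picard number one which are not globally $F$-split exist in characteristic $p$ if $p\not\equiv 1 \pmod{12}$ or $p\in\{13,37\}$. They do not exist if $p\equiv 1\pmod{12}$ and $p>50000$.
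\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In positive characteristic, a Frobenius splitting can often take the place of the Kawamata--Viehweg vanishing theorem, so one would like to know which Fano varieties have one. If $p>5$, then log Fano curves with standard coefficients \cite{Wat91}, smooth del Pezzo surfaces \cite{Har98a} and canonical del Pezzo surfaces \cite{KT25} are all globally $F$-regular. Cascini, Tanaka and Witaszek \cite{CTW18} showed that no such bound exists for klt del Pezzo surfaces: in every characteristic, some of them are not globally $F$-split.

For odd $p$, their examples have Picard number two. The del Pezzo surfaces produced by the minimal model programme have Picard number one, and to our knowledge non-split examples of this kind have been recorded only for $p\le 5$ (e.g.\ see \cite{KN20, ABL22}). We decide whether they exist for all but finitely many $p$. The answer depends on a congruence.

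\begin{theorem}\label{t-main}
Let $k$ be an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item If $p\not\equiv 1\pmod{12}$, then there are infinitely many klt del Pezzo surfaces of Picard number one over $k$ which are not globally $F$-split.
\item If $p=13$ or $p=37$, then there is at least one such surface.
\item If $p\equiv 1\pmod{12}$ and $p>50000$, then every klt del Pezzo surface of Picard number one over $k$ is globally $F$-regular.
\end{enumerate}
\end{theorem}

Thus, the Picard number in \cite[Theorem 1.1]{CTW18} can be lowered to one for the primes in (1) and (2), and it cannot be lowered for the primes in (3). Our examples have only two singular points, both cyclic, and they satisfy the stronger condition $|(1-p)K_X|=\emptyset$.

By (2), some lower bound on $p$ is necessary in (3). We do not settle the primes $p\equiv 1\pmod{12}$ with $61\le p<50000$, and we know of no non-split example in this range. However, the following result needs no lower bound. Recall that $X$ is {\em exceptional} if $(X,B)$ is klt for every effective $\Q$-divisor $B\sim_\Q-K_X$.

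\begin{theorem}\label{t-main2}
Let $X$ be a klt del Pezzo surface of Picard number one over an algebraically closed field of characteristic $p\equiv 1\pmod{12}$. Assume that $X$ is not globally $F$-regular.

Then $X$ is exceptional and has exactly two non-canonical points. Its minimal resolution has at most $19$ exceptional curves $E_i$, and $\sum(-E_i^2-2)\le 11$.
\end{theorem}

Together with our examples, this gives a statement valid for every prime: the non-split klt del Pezzo surfaces of Picard number one realise infinitely many resolution graphs if and only if $p\not\equiv1\pmod{12}$.

The congruence arises as follows. A surface which is not exceptional is governed by a pair $(\PP^1,\Theta)$ with standard coefficients. The construction in \cite{CTW18} uses four points with coefficient $\frac12$, and we show that this case cannot occur in Picard number one. In the other cases, $\Theta$ can be enlarged to a Calabi--Yau boundary on three points whose index divides $12$.

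The surfaces in (1) and (2) belong to a family introduced by Hwang and Keum \cite{HK12} for a different purpose. The division into exceptional and non-exceptional surfaces goes back to Shokurov and to \cite{KM99}. In the non-exceptional case we adapt the strategy of \cite{CTW17}. In the exceptional case we combine Hara's use of the Cartier operator \cite{Har98a} with a bound on log discrepancies due to Liu and Shokurov \cite{LS23}, whose proof is computer-assisted.

Section \ref{s-crit} contains an effective criterion for $F$-splitting. We construct the examples in Section \ref{s-ex}, and we prove Theorem \ref{t-main}(3) and Theorem \ref{t-main2} in Section \ref{s-reg}.

\section{Preliminary Results}

\subsection{Notation}
The ground field $k$ is algebraically closed of characteristic $p>0$, except where we lift to characteristic zero. Our terminology for pairs follows \cite{Kol13}. A {\em klt del Pezzo surface} is a projective klt surface $X$ with $-K_X$ ample, and its {\em rank} is its Picard number. A projective surface $X$ is {\em of del Pezzo type} if $-(K_X+B)$ is nef and big for some klt pair $(X,B)$. Such a surface is rational and $\Q$-factorial with rational singularities, and its birational contractions are again of del Pezzo type.

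On a klt del Pezzo surface of rank one, we define $d(D)\in\Q$ by $D\equiv -d(D)K_X$. We write $\Omega^{[1]}_X(D)$ for the reflexive hull of $\Omega^1_X\otimes\OO_X(D)$. A chain of smooth rational curves with self-intersections $-b_1,\dots,-b_n$ is denoted by $[b_1,\dots,b_n]$, and $2^r$ stands for $r$ entries equal to $2$. The {\em determinant} of a configuration of curves $E_i$ is $\det(-E_i\cdot E_j)$.

We regard sections of $-mK_X$ as rational tensors, so that they make sense on every birational model. If $f\colon Y\to X$ is the minimal resolution of a klt surface, then $f^*K_X=K_Y+\Delta$ with $\Delta\ge0$, and hence $H^0(X,-mK_X)=H^0(Y,-mK_Y)$ for $m\geq 0$.

The trace of Frobenius $\Tr$ sends rational sections of $(1-p)K_X$ to rational functions, and it depends only on the function field. A normal projective variety $X$ is {\em globally $F$-split} if $\OO_X\to F_*\OO_X$ splits. Equivalently, the constant $\Tr(s)$ is non-zero for some $s\in H^0(X,(1-p)K_X)$. If $\dv(s)\ge(p-1)S$ for a prime divisor $S$, then $s$ has a residue, which is a rational section of $(1-p)K_S$. A computation in coordinates at a general point of $S$ gives
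\begin{equation}\label{e-res}
\Tr(s)|_S=\Tr(\res s).
\end{equation}
For global $F$-regularity, see \cite{SS10}.

\subsection{Preliminaries}
We use the following known results.

\begin{theorem}\label{t-known}
Let $X$ be a surface of del Pezzo type in characteristic $p>5$, and let $D$ be a Weil divisor on $X$.
\begin{enumerate}
\item If $D-K_X$ is ample, then $H^1(X,D)=0$ \cite[Theorem 1.1]{ABL22}.
\item If $D$ is ample, then $H^0(X,\Omega_X^{[1]}(-D))=0$ \cite[Theorem 1.2]{Kaw22}.
\item If $X$ is canonical and $-K_X$ is ample, then $X$ is globally $F$-regular \cite{KT25}.
\item If $X$ has rank one, then it has at most four singular points. Its minimal resolution, together with the exceptional curves, lifts to a projective log smooth pair over $W(k)$ \cite[Corollary 1.2 and Theorem 1.4]{Lac24}, \cite{Kaw22}.
\end{enumerate}
\end{theorem}

In rank one, either $D-K_X$ or $-D$ is ample. Thus, for $p>5$, (1) and Serre duality give
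\begin{equation}\label{e-H1}
H^1(X,D)=0\qquad\text{for every Weil divisor }D.
\end{equation}

\begin{lemma}\label{l-GFR}
If $p>5$, then a globally $F$-split klt del Pezzo surface $X$ is globally $F$-regular.
\end{lemma}

\begin{proof}
Choose $s\in H^0(X,(1-p)K_X)$ with $\Tr(s)\ne0$, and let $D=\dv(s)$. Then $\OO_X\to F_*\OO_X(D)$ splits. The open set $X\setminus D$ is affine, and it is strongly $F$-regular by \cite{Har98b}. We conclude by \cite[Theorem 3.9]{SS10}.
\end{proof}

The next lemma is essentially contained in \cite{Wat91}.

\begin{lemma}\label{l-P1}
Let $p\equiv1\pmod{12}$. Let $\Theta$ be a $\Q$-divisor on $\PP^1$ of degree at most two, supported on at most three points, with coefficients in $\{1-\frac1r\mid r\in\Z_{>0}\}\cup\{1\}$. Then there is a section $\eta$ of $(1-p)K_{\PP^1}$ with $\dv(\eta)\ge(p-1)\Theta$ and $\Tr(\eta)=1$.
\end{lemma}

\begin{proof}
After increasing $\Theta$, we may assume that its coefficients at $0,1,\infty$ form one of the triples
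\[
(0,1,1),\quad(\tfrac12,\tfrac12,1),\quad(\tfrac23,\tfrac23,\tfrac23),\quad(\tfrac12,\tfrac34,\tfrac34),\quad(\tfrac12,\tfrac23,\tfrac56).
\]
Then $(p-1)\Theta$ is the divisor of $t^\alpha(t-1)^\beta(dt)^{1-p}$ for integers $\alpha,\beta$ with $0\le p-1-\alpha\le\beta\le p-1$. The trace of this section is the $p$-th root of the coefficient of $t^{p-1}$, which is $\pm\binom{\beta}{p-1-\alpha}\ne0$.
\end{proof}

\begin{lemma}\label{l-chi}
Let $f\colon Y\to X$ be the minimal resolution of a projective klt surface. Then $\chi(X,D)=\chi(Y,\lfloor f^*D\rfloor)$ for every Weil divisor $D$.
\end{lemma}

\begin{proof}
Let $M=K_Y+\lceil -f^*D\rceil=\lceil f^*(K_X-D)-\Delta\rceil$. Since $X$ is klt, $M\ge\lfloor f^*(K_X-D)\rfloor$, and so $f_*\OO_Y(M)=\OO_X(K_X-D)$. Kawamata--Viehweg vanishing holds for birational morphisms of surfaces \cite[Theorem 10.4]{Kol13}, so $R^1f_*\OO_Y(M)=0$. Hence $\chi(Y,M)=\chi(X,K_X-D)$, and we apply Serre duality on both sides.
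\end{proof}

\section{An effective criterion for F-splitting}\label{s-crit}

In this section we show that two twisted $1$-forms of small degree force a Frobenius splitting. We apply this to exceptional surfaces in Section \ref{s-reg}.

\begin{proposition}\label{p-crit}
Let $X$ be a klt del Pezzo surface of rank one whose singularities are quotients by groups of order prime to $p$. Let $j$ and $R$ be positive integers such that
\begin{enumerate}
\item the Cartier index of $K_X$ at each point is at most $R$, and
\item $\Omega_X^{[1]}(-jK_X)$ has two global sections which are linearly independent at the generic point.
\end{enumerate}
If $p>4j+4R$, then $X$ is globally $F$-split.
\end{proposition}

\begin{proof}
Let $\mathcal X\to X$ be the smooth tame Deligne--Mumford stack associated to $X$. Vector bundles on $\mathcal X$ have the same cohomology as their direct images on $X$, which are reflexive. Write $\Omega=\Omega^1_{\mathcal X}$, $K=K_{\mathcal X}$ and $m=2j-1$. Note that $p>5$.

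\setcounter{step}{0}
\begin{step}
Let $C\subset X$ be a prime divisor and let $\ell=-K_X\cdot C$. Let $\nu\colon\mathcal C\to\mathcal X$ be the normalisation of the corresponding substack. We show that every invertible subsheaf of $\nu^*\Omega$ has degree at most $C^2+4R\ell$.
\end{step}

Let $\chi=-\deg\Omega^1_{\mathcal C}$ and let $\mathfrak c\ge0$ be the conductor. By adjunction, $\deg\mathfrak c=C^2-\ell+\chi$. The image of $\nu^*\Omega\to\Omega^1_{\mathcal C}$ is $\Omega^1_{\mathcal C}(-A)$ for an effective divisor $A$. On a formal branch with parameter $t$ and conductor exponent $c$, both $t^c$ and $t^{c+1}$ are restrictions of functions on the surface. One of $c$, $c+1$ is prime to $p$, so $A\le\mathfrak c$. Thus, $\nu^*\Omega$ is an extension of line bundles of degrees
\[
-\chi-\deg A\le C^2\qquad\text{and}\qquad-\ell+\chi+\deg A\le C^2+2\chi .
\]

It remains to check that $\chi\le2R\ell$. We may assume $\chi>0$, so that $\mathcal C$ is a rational curve with at most three orbifold points, of orders $r_i$. Let $e_i$ be the order of the character by which the $i$-th stabiliser acts on $\nu^*\OO(K)$. Then $e_i$ divides $r_i$, $e_i\le R$, and $\ell\ge1/\operatorname{lcm}(e_i)$. If there are at most two orbifold points, then, allowing $r_i=1$,
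\[
\chi=\frac1{r_1}+\frac1{r_2}\le\frac{e_1+e_2}{e_1e_2}\le2R\ell .
\]
Otherwise the orders are $(2,2,r)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and $\chi\le2/\operatorname{lcm}(r_i)\le2\ell$.

\begin{step}
We show that $H^1(\mathcal X,\Omega(pK))=0$.
\end{step}

By (2), there is an injection $\OO(jK)^{\oplus2}\to\Omega$. Let $s\in H^0(-mK)$ be its determinant. Using the adjugate map, we see that multiplication by $s$ on $\Omega$ factors through a sum of two line bundles. Hence $s$ annihilates $H^1(\Omega(pK))$, by \eqref{e-H1}.

Suppose that this group is non-zero. Adding the components of $\dv(s)$ one at a time, we find a prime divisor $C$ and a divisor $D$ with $C\le D\le\dv(s)$ such that
\[
H^1(\Omega(pK+D-C))\longrightarrow H^1(\Omega(pK+D))
\]
is not injective. Then $\Omega(pK+D)$ has a non-zero section on the reduced substack defined by $C$. So $\nu^*\OO(-pK-D)$ embeds in $\nu^*\Omega$. Since $d(C)\le d(D)\le m$, Step 1 gives
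\[
(p-m)\ell\le C^2+4R\ell\le(m+4R)\ell,
\]
which contradicts $p>4j+4R$.

\begin{step}
We conclude as in \cite{Har98a} and \cite[Proposition 3.2]{KT25}.
\end{step}

Let $\mathcal B\subset\mathcal Z\subset F_*\Omega$ be the sheaves of exact and of closed $1$-forms. The Cartier operator identifies $\mathcal Z/\mathcal B$ with $\Omega$, and $H^0(\Omega(K))=0$ by Theorem \ref{t-known}(2). Moreover, $(F_*\Omega/\mathcal Z)(K)$ embeds in $F_*\OO((p+1)K)$, which has no sections. Thus, we have injections
\[
H^1(\mathcal B(K))\hookrightarrow H^1(\mathcal Z(K))\hookrightarrow H^1(\Omega(pK))=0.
\]
As $\mathcal B\simeq F_*\OO/\OO$, the Frobenius map $H^2(X,K_X)\to H^2(X,pK_X)$ is injective. Its Serre dual is $\Tr\colon H^0(X,(1-p)K_X)\to k$, which is therefore non-zero.
\end{proof}

\section{Non-globally-F-split surfaces of rank one}\label{s-ex}

Here we prove (1) and (2) of Theorem \ref{t-main}. Both propositions below hold in every characteristic.

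We recall the construction of \cite[Section 4]{HK12}. Let $L_1,\dots,L_4\subset\PP^2$ be lines in general position, indexed modulo four, and let $n_1,\dots,n_4\ge2$. For each $i$, blow up $n_i$ times over the point $L_i\cap L_{i+1}$, always on the strict transform of $L_i$. Let $Y$ be the resulting surface, and let $C_i$ be the last exceptional curve over $L_i\cap L_{i+1}$. We keep the same names for strict transforms. The lines and the exceptional curves other than the $C_i$ form two disjoint chains
\[
[2^{n_4-1},n_1,n_3,2^{n_2-1}]\qquad\text{and}\qquad[2^{n_1-1},n_2,n_4,2^{n_3-1}],
\]
in which the entry $n_i$ corresponds to $L_i$. The curve $C_1$ meets these chains in $L_1$ and in the first curve of the second chain. Contracting both chains gives a projective klt surface of rank one:
\[
f\colon Y\longrightarrow X=T(n_1,n_2,n_3,n_4).
\]

\begin{proposition}\label{p-series}
Let $(X,r)$ be either $(T(n,2,2,3),3)$ or $(T(n,3,2,2),4)$. Then $-K_X$ is ample. If $m$ is a positive integer which is not divisible by $r$, and $n>3m$, then $|-mK_X|=\emptyset$.
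\end{proposition}

\begin{proof}
Let $(x_1,\dots,x_4)$ be $(0,\frac13,\frac13,\frac13)$ if $r=3$, and $(0,\frac14,\frac14,\frac12)$ if $r=4$. Then $K_{\PP^2}+\sum(1-x_i)L_i\sim_\Q0$. Write its pullback as $K_Y+B$. The $j$-th exceptional curve over $L_i\cap L_{i+1}$ has coefficient $1-jx_i-x_{i+1}\ge0$ in $B$. This coefficient is $1-\frac1r$ for $C_1$, and zero for $C_2,C_3,C_4$. Thus, $-K_X\sim_\Q(1-\frac1r)f_*C_1$ is ample.

The divisor $B-L_1$ is effective. Its support is the disjoint union of the first chain with $L_1$ removed and the chain $[1,2^{n-1},n_2,n_4,2]$. The latter blows down to $[2,2]$ if $r=3$, and to $[2,2,2]$ if $r=4$. Hence the support of $B-L_1$ is negative definite.

Suppose that $D\in|-mK_Y|$. Its image in $\PP^2$ is a curve $\mu L_1+G$ of degree $3m$, where $L_1\not\subset G$. The valuation $v=\operatorname{ord}_{C_1}$ is monomial, with $v(L_1)=n$ and $v(L_2)=1$, so $v(G)\le G\cdot L_1\le3m$. The coefficient of $C_1$ in $K_{Y/\PP^2}$ is $n$. As $D$ is effective, we obtain
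\[
mn\le\mu n+v(G)<(\mu+1)n,
\]
and so $\mu\ge m$. Now $D-mL_1$ is effective and numerically equivalent to $m(B-L_1)$. By negative definiteness, $D=mB$. But the coefficient of $C_1$ in $mB$ is not an integer, a contradiction.
\end{proof}

\begin{proposition}\label{p-sporadic}
Let $X=T(8,4,2,2)$. Then $-K_X$ is ample and $|-36K_X|=\emptyset$.
\end{proposition}

\begin{proof}
The chain $[2^{u-1},b,2^{v-1}]$ has determinant $I=(b-2)uv+u+v$. The coefficient of its $(-b)$-curve in $\Delta=f^*K_X-K_Y$ is $1-(u+v)/I$, and the coefficient of its first curve is $1/u$ times this number.

Our chains are $[2,8,2^4]$ and $[2^7,4,2^2]$, with determinants $67$ and $59$. The coefficients of $L_1$, of $L_2$ and of the first curve of the second chain are $\frac{60}{67}$, $\frac{48}{59}$ and $\frac6{59}$. Let $C=f_*C_1$. Since $K_Y^2=-7$, we have
\begin{align*}
K_X^2&=-7+6\cdot\tfrac{60}{67}+2\cdot\tfrac{48}{59}=\tfrac1{59\cdot67},\\
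-K_X\cdot C&=1-\tfrac{60}{67}-\tfrac6{59}=\tfrac{11}{59\cdot67}.
\end{align*}
Thus, $-K_X$ is ample and $d(C)=11$.

Suppose that $\mu C+G\in|-36K_X|$, where $G\geq 0$ and $C\not\subset G$. Then $0\le\mu\le3$, and
\[
59\cdot67\,(G\cdot C)=11(36-11\mu)\in\{396,\,275,\,154,\,33\}.
\]
On the other hand, $G\cdot C=f^*G\cdot C_1$ is a sum of three non-negative terms, coming from the strict transform of $G$ and from the two chains. They lie in $\Z$, $\frac1{67}\Z$ and $\frac1{59}\Z$. So one of the four numbers above is a non-negative integral combination of $59$ and $67$. That is, it has the form $59q+8i$ with $0\le i\le q$. None of $275$, $154$, $33$ lies in an interval $[59q,67q]$. For $396$ we must have $q=6$, but $396-354=42$ is not divisible by $8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}(1) and (2)]
It is enough to find surfaces with $|(1-p)K_X|=\emptyset$. If $p\not\equiv1\pmod{12}$, choose $r\in\{3,4\}$ not dividing $p-1$, and apply Proposition \ref{p-series} with $m=p-1$ and any $n>3m$. Different values of $n$ give different resolution graphs. If $p\in\{13,37\}$, then $p-1$ divides $36$, and we apply Proposition \ref{p-sporadic}.
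\end{proof}

\section{Globally F-regular surfaces of rank one}\label{s-reg}

We turn to Theorem \ref{t-main}(3) and Theorem \ref{t-main2}, beginning with the surfaces which are not exceptional.

\begin{proposition}\label{p-tiger}
Let $p\equiv1\pmod{12}$, and let $X$ be a klt del Pezzo surface of rank one which is not exceptional. Then $X$ is globally $F$-split.
\end{proposition}

\begin{proof}
The argument has four steps.

\setcounter{step}{0}
\begin{step}
We construct a birational model $Z$ of $X$ of del Pezzo type, and a prime divisor $S\subset Z$, such that $(Z,S)$ is log canonical, $-(K_Z+S)$ is nef,
\begin{equation}\label{e-incl}
H^0(Z,(1-p)(K_Z+S))\subset H^0(X,(1-p)K_X),
\end{equation}
and one of the following holds:
\begin{enumerate}
\item[(a)] $Z$ has rank one;
\item[(b)] $-(K_Z+S)$ is ample;
\item[(c)] $(K_Z+S)\cdot S<0$, and there is a $\PP^1$-fibration $\pi\colon Z\to\PP^1$ with irreducible fibres, on which $K_Z+S$ is numerically trivial.
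\end{enumerate}
\end{step}

By assumption, there is $B\ge0$ such that $-(K_X+B)$ is nef and $(X,B)$ is log canonical but not klt. Let $S$ be a divisor over $X$ with log discrepancy zero for $(X,B)$. If $S$ lies on $X$, we take $Z=X$.

Otherwise, let $T\to X$ extract only $S$, and let $K_T+S+B_T$ be the pullback of $K_X+B$. Pulling back $K_X+(1-\epsilon)B$ for $0<\epsilon\ll1$ shows that $T$ is of del Pezzo type. Since $X$ is klt, $(K_T+S)\cdot S<0$. The cone of curves of $T$ is spanned by $S$ and one other curve $C$. Let $g$ be the contraction of the ray spanned by $C$.

If $(K_T+S)\cdot C<0$, then $Z=T$ satisfies (b). Assume that $(K_T+S)\cdot C\ge0$. If $g$ is a fibration, then $(K_T+S)\cdot C\le-B_T\cdot C\le0$, and $Z=T$ satisfies (c). If $g\colon T\to Z$ is birational, then $Z$ has rank one. As $-(K_T+S+B_T)$ is nef, the pair $(Z,S+g_*B_T)$ is log canonical and $-(K_Z+S)$ is nef. Finally, $-(K_T+S)\ge-g^*(K_Z+S)$, which gives \eqref{e-incl}.

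By \eqref{e-res} and \eqref{e-incl}, it now suffices to find a section of $L:=(1-p)(K_Z+S)$ whose residue has non-zero trace.

\begin{step}
Let $\Theta$ be the different on the normalisation $S^\nu$ of $S$. We reduce to the case where $S\simeq\PP^1$ and Lemma \ref{l-P1} applies to $\Theta$.
\end{step}

Suppose that $H^0(S,\omega_S)\ne0$. Since $H^1(Z,K_Z)=0$, the system $|K_Z+S|$ is non-empty, so $K_Z+S\sim0$ and $\Theta$ is reduced. If $S^\nu$ is rational, then $\Theta$ consists of two points. A generator of $L$ then has residue $(dt/t)^{1-p}$, up to a scalar, and we are done. Otherwise, $S^\nu$ has genus one and $\Theta=0$. Then $Z$ is smooth along $S$, so $K_Z$ is Cartier. Also $Z=X$, because exceptional curves over $X$ are rational. In this case Theorem \ref{t-known}(3) applies.

Thus, we may assume that $S\simeq\PP^1$. By \cite[3.35 and Theorem 3.36]{Kol13}, each singular point $z$ of $Z$ on $S$ is of one of two kinds. If $(Z,S)$ is plt at $z$, then $z$ is resolved by a chain, of determinant $r$ say, and $\Theta$ has coefficient $1-\frac1r$ at $z$. Otherwise, the pair is dihedral at $z$, the coefficient is $1$, and $2(K_Z+S)$ is Cartier at $z$.

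Since $\deg\Theta\le2$, we only need to exclude the case of four coefficients equal to $\frac12$. In that case $(K_Z+S)\cdot S=0$, so $Z$ has rank one, and $S$ passes through four points of type $A_1$. By Theorem \ref{t-known}(4), $Z$ has no other singular point. Its minimal resolution therefore has Picard number $5$ and $K^2=5$. The canonical class and the four $(-2)$-curves span a sublattice of finite index in the unimodular Picard lattice. Its discriminant is $5\cdot2^4$, which is not a square, a contradiction.

From now on, let $\eta$ be the section given by Lemma \ref{l-P1}.

\begin{step}
In cases (a) and (b), we show that $\eta$ is the residue of a section of $L$.
\end{step}

We have $L-S=K_Z-p(K_Z+S)$, so $H^1(Z,L-S)=0$ by \eqref{e-H1} or by Theorem \ref{t-known}(1). Hence it is enough to lift $\eta$ near each point $z\in S$. If $L$ is Cartier at $z$, this is possible because $L|_S=(1-p)(K_S+\Theta)$ near $z$.

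Otherwise, $(Z,S)$ is plt at $z$. Let $h\colon W\to U$ be the minimal resolution of a small affine neighbourhood of $z$, and write $h^*(K_U+S)=K_W+S+\Gamma$. Then $S+\Gamma$ has simple normal crossing support and $\Gamma|_S=\Theta$. Set
\[
M=(1-p)(K_W+S)-\lfloor p\Gamma\rfloor.
\]
As $M-S\equiv_hK_W+\{p\Gamma\}$, we have $H^1(W,M-S)=0$ by \cite[Theorem 10.4]{Kol13}. On $U$ the coefficients of $\Theta$ are less than one, so $\lfloor p\Theta\rfloor\le\lceil(p-1)\Theta\rceil\le\dv(\eta)$. Thus, $\eta$ is a section of $M|_S$. It lifts to a section of $M$, and hence to a section of $L$ on $U$.

\begin{step}
We treat case (c) by averaging, as in \cite[Section 2.2]{CTW17}.
\end{step}

The morphism $S\to\PP^1$ has degree two. Let $\sigma$ be its involution. Choose a rational $2$-form $\omega$ on $Z$ such that $\dv(\omega)+S$ is vertical. Since the fibres are irreducible, $\dv(\omega)+S=\pi^*V$ for a $\Q$-divisor $V$. Let $\omega_S$ be the residue of $\omega$. The residue theorem on the generic fibre gives $\sigma^*\omega_S=-\omega_S$, and adjunction gives $\dv(\omega_S)+\Theta=\pi^*V|_S$. So $\Theta$ is $\sigma$-invariant, and we may replace $\eta$ by $\frac12(\eta+\sigma^*\eta)$.

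Then $\eta=\varphi\,\omega_S^{1-p}$ for a rational function $\varphi$ on the base. Let $s=\varphi\,\omega^{1-p}$. The divisor $\dv(s)-(p-1)S$ is a pullback from the base, and its restriction to $S$ is $\dv(\eta)-(p-1)\Theta\ge0$. It is therefore effective, so $s$ is a section of $L$ with residue $\eta$.
\end{proof}

For the rest of the section, $X$ is an exceptional klt del Pezzo surface of rank one and $p>5$. Let $f\colon Y\to X$ be the minimal resolution, with exceptional divisor $E=E_1+\dots+E_N$. Let $b_i=-E_i^2$, let $a_i$ be the log discrepancy of $E_i$, and let $\kappa=K_Y\cdot E=\sum(b_i-2)$. Note that $K_Y^2=9-N$.

\begin{proposition}\label{p-exc}
We have $a_i\ge\frac7{79}$ for all $i$, $\kappa\le11$ and $N=8+\kappa\le19$. Moreover, $X$ has exactly two non-canonical points.
\end{proposition}

\begin{proof}
We compare $X$ with a lifting to characteristic zero.

\setcounter{step}{0}
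\begin{step}
We bound the log discrepancies.
\end{step}

Let $(Y_0,E_0)$ be the geometric generic fibre of the lifting in Theorem \ref{t-known}(4). Then $Y_0$ is rational, and it has Picard number $N+1$. Since intersection numbers are preserved, contracting $E_0$ gives a klt del Pezzo surface $X_0$ of rank one with the same $a_i$ and $b_i$.

We claim that $X_0$ is exceptional. A divisor $D_0\in|-mK_{Y_0}|$ specialises, after a finite extension of $W(k)$, to a divisor $D\in|-mK_Y|$. In every characteristic, the log canonical threshold on a smooth surface is computed by jet schemes \cite{Zhu17}:
\[
\lct(Y,D)=2-\sup_q\frac{\dim J_q(D)}{q+1}.
\]
Each component of $J_q(D_0)$ contains a constant jet, and constant jets specialise by properness. Hence $\dim J_q(D_0)\le\dim J_q(D)$, by semicontinuity of the fibre dimension. Thus, $\lct(Y_0,D_0)\ge\lct(Y,D)>\frac1m$, as claimed.

By \cite[Theorem 1.9(3)]{LS23}, every exceptional del Pezzo surface of rank one in characteristic zero has minimal log discrepancy at least $\frac7{79}$. So $a_i\geq\frac7{79}$.

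\begin{step}
We bound $\kappa$ and $N$.
\end{step}

Suppose that $Y_0$ has a non-zero vector field. Then $G=\mathbb G_a$ or $G=\mathbb G_m$ acts faithfully on $Y_0$, and $Y_0$ is equivariantly birational to a product $\PP^1\times C$, with $G$ acting on the first factor. Let $s\in H^0(-mK_{Y_0})$ be an eigenvector, for some $m>0$. On $\PP^1\times C$, the part of $\dv(s)$ which dominates $C$ has degree $2m$ over $C$, and it is supported on at most two sections. One of them has multiplicity at least $m$, which is impossible as $X_0$ is exceptional.

Hence $\mathcal T=T_{Y_0}(-\log E_0)$ has no sections. The group $H^2(\mathcal T)$ is dual to $H^0(\Omega^1_{Y_0}(\log E_0)(K_{Y_0}))$, which vanishes by the Bogomolov--Sommese theorem, because $-K_{Y_0}$ is big. Therefore
\[
0\ge\chi(\mathcal T)=(2K_Y^2-10)-\sum(1-b_i)=K_Y^2+\kappa-1.
\]
On the other hand,
\[
0<K_X^2=K_Y^2+\kappa-\sum(b_i-2)a_i.
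\]
It follows that $K_Y^2+\kappa=1$ and $\sum(b_i-2)a_i<1$. Thus, $N=8+\kappa$ and $\kappa<\frac{79}7<12$.

\begin{step}
We count the non-canonical points.
\end{step}

Let $t$ be their number and let $E'\le E$ be their reduced preimage. Then $\lfloor-f^*K_X\rfloor=-K_Y-E'$ and $E'\cdot(K_Y+E')=-2t$. As $X$ is exceptional, $|-K_X|$ is empty. By \eqref{e-H1}, Lemma \ref{l-chi} and Riemann--Roch,
\[
0=\chi(X,-K_X)=1+K_Y\cdot(K_Y+E')-t=2-t.\qedhere
\]
\end{proof}

\begin{lemma}\label{l-index}
The Cartier index of $K_X$ at each point is at most $2625$, and $K_X^2>1313^{-2}$. If $p>10^4$, then the singularities of $X$ are quotients by groups of order prime to $p$.
\end{lemma}

\begin{proof}
Let $x$ be a singular point, with $n$ exceptional curves and determinant $I$. Since $p>5$, it is a quotient by a finite linearly reductive group scheme $G$, whose order is determined by the resolution graph as in characteristic zero \cite{Har98b, LMM21}. We claim that $I\le125(n+1)$ and $|G|<10^4$.

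Suppose first that the graph is a chain $[b_1,\dots,b_n]$, so that $|G|=I$. Set $a_0=a_{n+1}=1$. Let $u_0=0$, and let $u_i$ be the determinant of $[b_1,\dots,b_{i-1}]$, with $u_1=1$. Both $(a_i)$ and $(u_i)$ satisfy the recursion $y_{i-1}+y_{i+1}=b_iy_i$. Hence $(a_i)$ is convex and
\[
u_ia_{i-1}-u_{i-1}a_i=1.
\]
Choose $1\le l\le n$ with $a_l$ minimal. For $i\le l$ we have $a_{i-1}\ge a_i$, so $u_i-u_{i-1}\le1/a_i<12$. Thus, $u_l\le11l$. By symmetry, the determinant $v_l$ of $[b_{l+1},\dots,b_n]$ is at most $11(n+1-l)$. Therefore
\[
I=\frac{u_l+v_l}{a_l}\le11\cdot\frac{79}7\,(n+1)<125(n+1)\le 2500.
\]

Suppose now that the graph has three branches, with determinants $r_1,r_2,r_3$. Let $a$ be the log discrepancy of the central curve, let $-b$ be its self-intersection, and let $\delta=\sum\frac1{r_i}-1$. The standard formulas for these singularities are
\[
I=\frac{r_1r_2r_3\,\delta}{a}\le\frac4a<46\qquad\text{and}\qquad|G|=\frac4{a\delta}.
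\]
Either $1/\delta\le30$, or the determinants are $(2,2,r)$ and $1/\delta=r$. In the latter case, the curve of the third branch which meets the centre has log discrepancy $(b-1)a\ge a$. By convexity, the log discrepancies on this branch do not increase towards the centre, and the argument above gives $r\le11n\le209$. So $|G|\le4\cdot\frac{79}7\cdot209<10^4$. This proves the claim. In particular, $G$ is \'etale of order prime to $p$ if $p>10^4$.

Let $I_1$ and $I_2$ be the determinants of the two non-canonical points. Then $I_1+I_2\le125(N+2)\le2625$. The local Cartier indices of $K_X$ divide $I_1$ and $I_2$, so $K_X^2\ge1/(I_1I_2)>1313^{-2}$.
\end{proof}

\begin{lemma}\label{l-forms}
Let $j=9300$. Then $\Omega_X^{[1]}(-jK_X)$ has two global sections which are linearly independent at the generic point.
\end{lemma}

\begin{proof}
Write $M=\lfloor-jf^*K_X\rfloor=-jf^*K_X-\Phi$, where $\Phi=\sum\phi_iE_i$ and $0\le\phi_i<1$. Let $\mathcal F=\Omega^1_Y(\log E)(M)$. By the residue sequence and Riemann--Roch,
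\[
\chi(\mathcal F)=M^2+M\cdot E-1=j^2K_X^2-\Phi\cdot(E-\Phi)-1.
\]
In $\Phi\cdot(E-\Phi)$, the self-intersections contribute non-positive terms, and a node $E_i\cap E_l$ contributes $\phi_i(1-\phi_l)+\phi_l(1-\phi_i)\le1$. There are at most $N-2\le17$ nodes. By Serre duality, the dual of $H^2(\mathcal F)$ embeds in $H^0(\Omega^{[1]}_X(jK_X))$, which is zero by Theorem \ref{t-known}(2). Thus,
\begin{equation}\label{e-lower}
h^0(\Omega_X^{[1]}(-jK_X))\ge h^0(\mathcal F)\ge j^2K_X^2-18.
\end{equation}

Suppose that all these sections lie in a saturated subsheaf $\OO_X(D)$ of rank one. Then $0\le d(D)\le j$, again by Theorem \ref{t-known}(2). Let $\Psi$ be the fractional part of $f^*D$. Then $\Psi^2\le0$ and $K_Y\cdot\Psi\le\kappa\le11$. By \eqref{e-H1} and Lemma \ref{l-chi},
\begin{align*}
h^0(X,D)&=1+\tfrac12D\cdot(D-K_X)+\tfrac12(\Psi^2+K_Y\cdot\Psi)\\
&\le\tfrac12j(j+1)K_X^2+\tfrac{13}2.
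\end{align*}
Comparing with \eqref{e-lower}, we get $j(j-1)K_X^2\le49$. But Lemma \ref{l-index} gives $j(j-1)K_X^2>9300\cdot9299/1313^2>50$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main2}]
By Lemma \ref{l-GFR}, $X$ is not globally $F$-split. It is therefore exceptional by Proposition \ref{p-tiger}, and Proposition \ref{p-exc} gives the other assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}(3)]
By Lemma \ref{l-GFR} and Proposition \ref{p-tiger}, it is enough to show that an exceptional surface $X$ of rank one is globally $F$-split. By Lemmas \ref{l-index} and \ref{l-forms}, the hypotheses of Proposition \ref{p-crit} hold with $j=9300$ and $R=2625$. Since $4j+4R=47700<p$, the result follows.
\end{proof}

\end{document}
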